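\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\PGL}{\textnormal{PGL}}
\newcommand{\PSL}{\textnormal{PSL}}
\newcommand{\PSU}{\textnormal{PSU}}
\newcommand{\Sp}{\textnormal{Sp}}

\title[Extremal codes with primitive automorphism group]
{Exactly seven extremal doubly-even self-dual codes have a primitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all lengths, the extremal doubly-even self-dual binary
codes whose automorphism group is primitive on the coordinates. They are the
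extended quadratic residue codes of length $8$, $24$, $32$, $48$, $80$ and
$104$ and the second order Reed--Muller code of length $32$. This was known
under the hypothesis that the group is $2$-transitive.
\end{abstract}

\maketitle

\section{Introduction}

A binary code $\C\le\F_2^n$ is \textit{self-dual} if $\C=\C^\perp$ and
\textit{doubly-even} if all its weights are multiples of $4$. If it has both
properties, then $8$ divides $n$ and its minimum weight satisfies
$d(\C)\le 4\lfloor n/24\rfloor+4$ \cite{MS}. In this paper an
\textit{extremal code} is a doubly-even self-dual code for which equality
holds; in particular $d(\C)>n/6$. By a theorem of Zhang \cite{Zhang} an
extremal code has length $n\le 3928$. Examples are known for only thirteen
lengths, the largest being $136$, and the first undecided length is $72$
\cite{Sloane}.

The usual way to look for a new extremal code is to prescribe automorphisms,
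so one would like to know which permutation groups can act on such a code.
For length $72$ this has been studied one group at a time. Borello, Dalla
Volta and Nebe \cite{BDN} excluded $\mathcal{S}_3$, $\A_4$ and $D_8$. Baek
and Kim \cite{BK} have now shown that the group has order at most $2$, and
they report that a preprint of Tomar announces that it is trivial. These
results rest on exhaustive searches tied to a single length. For arbitrary
length, Malevich and Willems \cite{MW} classified the extremal codes with a
$2$-transitive group, up to one case of length $1024$ which was settled by
Chigira, Harada and Kitazume \cite{CHK}. Self-dual codes invariant under
almost simple groups of rank $3$ were studied by Rodrigues \cite{Rod}.

Here we treat all primitive groups, that is, all transitive groups which
preserve no nontrivial partition of the coordinates.

We first extend an argument of Bouyuklieva \cite{Bou} on involutions from the
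lengths $24m$ to all lengths. It shows that the stabilizer of a coordinate has
odd order, unless $n$ is one of seventeen numbers, all at most $232$. For
these lengths, and for the non-affine groups with a stabilizer of odd order,
almost every case is decided by counting the fixed points of one element.

The affine groups need a different idea, since they may be very small, like
$2^{11}{:}23$, and preserve many self-dual codes. Such a code is an ideal of
square zero in the group algebra of the translation group. Its leading terms
form an ideal of square zero in an exterior algebra. We show that the cubic
part of this ideal is so small that the code contains an affine subspace of
codimension $3$, a word of weight $n/8$.

The outcome is the following classification.

\begin{theorem}\label{main}
An extremal doubly-even self-dual code has a primitive automorphism group if
and only if it is equivalent to the extended quadratic residue code of length
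$8$, $24$, $32$, $48$, $80$ or $104$, or to the second order Reed--Muller code
of length $32$.
\end{theorem}

By \cite{MW} and \cite[Theorem 1]{CHK} these seven codes are exactly the
extremal codes with a $2$-transitive group. So we have to prove that a
primitive automorphism group of an extremal code is $2$-transitive.

Theorem \ref{main} does not decide the existence of an extremal code in any
open length. It shows that a new one must have an intransitive or imprimitive
group. Our arguments need no computer, but several of the quoted results
depend on computations or on the classification of finite simple groups.

\section{Automorphisms of prime order.}

\subsection{Preliminaries}

We use the following standard facts (cf.\ \cite{Huf}). Throughout, $K$ denotes
an algebraic closure of $\F_2$.

\begin{lemma}\label{odd}
Let $g$ be an automorphism of odd prime order $p$ of a self-dual code $\C$,
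with $c$ cycles of length $p$ and $f$ fixed points.
\begin{itemize}
\item[(a)] Contracting each cycle to one coordinate maps the fixed code
$\C(g)$ onto a self-dual code of length $c+f$.
\item[(b)] If $2$ has even order modulo $p$, then $f$ is even. This applies to
$p=3,11,13,17$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_\zeta$ and $\C_\zeta$ be the $\zeta$-eigenspaces of $g$ on $K^n$ and on
$\C\otimes K$. The inner product pairs $V_\zeta$ with $V_{\zeta^{-1}}$, so
$$\dim\C_\zeta+\dim\C_{\zeta^{-1}}=\dim V_\zeta .$$
For $\zeta=1$ this gives (a), because the contraction preserves inner
products. In case (b), $-1$ is a power of $2$ modulo $p$, so a power of the
Frobenius map carries $\C_\zeta$ to $\C_{\zeta^{-1}}$. Taking $\zeta$ of order
$p$ we see that $c=\dim V_\zeta$ is even. Hence so is $f=n-pc$.
\end{proof}

\subsection{The fixed points of an involution.}

Let $\C$ be an extremal code of length $n=24m+8r$ with $r\in\{0,1,2\}$, so
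that $d(\C)=4m+4$. Let $\sigma\in\Aut(\C)$ be an involution with $c$
transpositions and $f>0$ fixed points. We follow \cite{Bou}, where $r=0$.
Write vectors as $(x,y,z)\in\F_2^c\times\F_2^c\times\F_2^f$ with
$(x,y,z)^\sigma=(y,x,z)$, and put
$$B:=\{x+y\mid (x,y,z)\in\C\}\le\F_2^c .$$
For codewords $v=(x,y,z)$ and $v'=(x',y',z')$ we have
$$(x+y)\cdot(x'+y')=(v+v^\sigma)\cdot v'=0 .$$
So $B$ is self-orthogonal, and the all-ones vector $\mathbf 1$ lies in
$B^\perp$. For every $b\in B^\perp$ the vector $(b,b,0)$ lies in
$\C^\perp=\C$. Taking $b=\mathbf 1$ shows that $c$ is even and that
$(0,0,\mathbf 1)\in\C$. Hence $f\ge 4m+4$.

As $c$ is even, there is a self-dual code $D$ with $B\le D\le B^\perp$, and
$d(D)\ge 2m+2$. Rains' bound \cite{Rains} states that
$d(D)\le4\lfloor c/24\rfloor+4$, except that
$d(D)\le4\lfloor c/24\rfloor+6$ if $c\equiv22\pmod{24}$. It follows that
$c\ge12m-12$ if $m$ is odd and $c\ge12m-2$ if $m$ is even. Since $f=n-2c$, we
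get
\begin{equation}\label{inv}
4m+4\le f\le
\begin{cases}8r+24&\text{if $m$ is odd,}\\ 8r+4&\text{if $m$ is even.}\end{cases}
\end{equation}
These inequalities can hold only if $n$ belongs to
$$\mathcal L:=\{8,16,24,32,40,56,64,72,80,88,112,120,128,136,176,184,232\}.$$
We record the consequence.

\begin{theorem}\label{stab}
Let $\C$ be an extremal code of length $n\notin\mathcal L$. Then the
stabilizer in $\Aut(\C)$ of any coordinate has odd order.
\end{theorem}

\section{The seventeen exceptional lengths.}

In this section $\C$ is an extremal code of length $n\in\mathcal L$, and we
suppose that $G=\Aut(\C)$ is primitive but not $2$-transitive. The primitive
groups of degree less than $1000$ are classified in \cite[Appendix B]{DM} and
\cite{RU}. Those of degree
$$8,\ 24,\ 32,\ 72,\ 80,\ 88,\ 128,\ 184,\ 232$$
are all $2$-transitive. The two extremal codes of length $16$ are
$e_8\oplus e_8$ and $d_{16}^+$ \cite{Pless}, and their groups have blocks of
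size $8$ and $2$ respectively. This leaves
$n\in\{40,56,64,112,120,136,176\}$.

\subsection{The lengths other than 64.}

For $n\ne64$ the classification shows that the socle $T$ of $G$ is simple.
Either $T$ appears in the table below, or $n=120$ and $T$ is one of
$$\A_7,\ \A_8,\ \A_9,\ \A_{10},\ \A_{16},\ \PSL_3(4),\ \Sp_4(4),\ \Sp_6(2),\
\Omega_8^+(2).$$
These nine groups have order divisible by $9$. But an automorphism of order
$3$ of an extremal code of length $120$ has no fixed points \cite{BCW}, so the
order of a Sylow $3$-subgroup divides $120$. Thus they do not occur.

For each remaining group we give the order $p$ of a suitable element of $T$
and its number $f$ of fixed points. Here $D_j$ is dihedral of order $j$.

\begin{center}
\begin{tabular}{|c|c|l|c|c|}
\hline
$n$ & $T$ & action on & $p$ & $f$\\
\hline
40 & $\textnormal{PSp}_4(3)$ & projective points & 3 & 13\\
40 & $\Omega_5(3)$ & singular points & 3 & 1\\
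56 & $\A_8$ & $3$-subsets & 3 & 11\\
112 & $\textnormal{P}\Omega_6^-(3)$ & singular points & 3 & 13\\
136 & $\Omega_8^-(2)$ & nonsingular vectors & 3 & 1\\
\hline
56 & $\PSL_3(4)$ & cosets of $\A_6$ & 2 & 8\\
120 & $\PSL_2(16)$ & cosets of $D_{34}$ & 2 & 8\\
136 & $\PSL_2(16)$ & cosets of $D_{30}$ & 2 & 8\\
136 & $\PSL_2(17)$ & cosets of $D_{18}$ & 2 & 8\\
176 & $M_{22}$ & cosets of $\A_7$ & 2 & 16\\
\hline
136 & $\A_{17}$ & $2$-subsets & 2 & 8\\
136 & $\Sp_4(4)$ & quadratic forms of plus type & 2 & 8\\
176 & $\PSU_5(2)$ & nonisotropic points & 2 & 48\\
\hline
\end{tabular}
\end{center}

In $\textnormal{PSp}_4(3)$ take a transvection and in $\A_8$ a $3$-cycle. In
the two orthogonal groups over $\F_3$ take an Eichler transformation
$$x\mapsto x+(x,e)v-(x,v)e-Q(v)(x,e)e,$$
where $e\neq0$ is singular and $v\in e^\perp$ is nonsingular. Its fixed space
is $\langle e\rangle\perp U$ with $U$ nondegenerate of codimension $3$. In
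dimension $5$ we can choose $v$ so that $U$ is anisotropic, and then $f=1$. In
dimension $6$ the space $U$ has four singular points, and $f=1+3\cdot4$. The
natural module of $\Omega_8^-(2)$ is the orthogonal sum of three anisotropic
planes and a hyperbolic plane. The element which acts with order $3$ on each
of the former and trivially on the latter fixes one nonsingular vector.

Each of the next five groups has a single class of involutions \cite{Atlas}.
So $f/n$ is the proportion of the involutions which lie in a given point
stabilizer. These proportions are
$$45/315,\quad 17/255,\quad 15/255,\quad 9/153,\quad 105/1155 .$$
The groups $\A_{17}$ and $\Sp_4(4)$ contain $\PSL_2(16)=\Sp_2(16)$ in its
action of degree $136$. Finally, a transvection of $\PSU_5(2)$ with centre
$\langle v\rangle$ fixes exactly the $4\cdot12$ nonisotropic points of
$v^\perp$.

The rows with $p=3$ contradict Lemma \ref{odd}(b). The rows with $p=2$
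contradict \eqref{inv}, which requires $f\geq12$ for all these lengths and
$f=32$ for $n=176$.

\subsection{The length 64.}

An extremal code of length $64$ has no automorphism of order $3$ or $7$ with
exactly one fixed point. For order $3$ this is Lemma \ref{odd}(b). For order
$7$, Lemma \ref{odd}(a) would give a self-dual code of length $10$. Every such
code has a word of weight $2$ \cite{Pless}, and this word would come from a
word of weight $8$ or $14$ in $\C$, which is impossible.

If $G$ is not affine, then its socle is $\PSL_2(7)^2$ or $\A_8^2$ in product
action. For a $7$-cycle $g$ the element $(g,g)$ has exactly one fixed point, a
contradiction. The affine groups are excluded by the next lemma.

\begin{lemma}
Every irreducible subgroup $H$ of $\GL_6(2)$ contains an element of order $3$
or $7$ which fixes no nonzero vector.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $H$. By Clifford's theorem $\F_2^6$ is
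a direct sum of simple $N$-modules of the same dimension $e\in\{2,3,6\}$.

If $e=2$, then $N$ is an elementary abelian $3$-group. It is not the union of
the kernels of the three summands, which have index $3$. An element outside
these kernels is as required. If $e=3$, then a Sylow $7$-subgroup of $N$ acts
nontrivially on both summands, and we argue in the same way.

Let $e=6$. Since $2$ has order $6$ modulo no prime, $N$ is not abelian. A
simple factor of $N$ acts either irreducibly or as $\GL_3(2)$ on two
isomorphic summands. In both cases its centralizer in $\GL_6(2)$ is solvable,
so $N$ is simple. The irreducible simple subgroups of $\GL_6(2)$ are
$\GL_6(2)$ itself and the subgroups
$$\PSL_2(8),\ \A_7,\ \A_8,\ \PSU_3(3),\ \PSU_4(2),\ \Sp_6(2)$$
of $\Sp_6(2)$ (see \cite{RU}). The groups $\GL_6(2)$ and $\PSU_4(2)$ contain a
Sylow $3$-subgroup of $\GL_6(2)$, of order $81$, and hence a conjugate of a
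scalar of order $3$ of $\GL_3(4)$. The others contain an element of order $7$
of $\Sp_6(2)$. Its eigenvalues are closed under squaring and inversion, so
they are the six primitive seventh roots of unity.
\end{proof}

All lengths in $\mathcal L$ have now been dealt with.

\begin{theorem}\label{small}
If the automorphism group of an extremal code of length $n\in\mathcal L$ is
primitive, then it is $2$-transitive.
\end{theorem}

\section{The groups with non-abelian socle.}

Let $\C$ be an extremal code of length $n\notin\mathcal L$, and suppose that
$G=\Aut(\C)$ is primitive, not affine and not $2$-transitive. A point
stabilizer $H$ has odd order by Theorem \ref{stab}, and $n\le3928$.

We use the O'Nan--Scott theorem \cite[Chapter 4]{DM}. In a group of diagonal
type, or in a product action built from one, $H$ contains a non-abelian simple
group and so has even order. A twisted wreath product has degree at least
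$60^6$. Hence $G$ is almost simple, or has a product action built from an
almost simple group.

\subsection{The product actions.}

Here the socle is $T^t$ with $t\ge2$ and $n=\ell^t$, where $T$ is the socle of
an almost simple primitive group of degree $\ell$. The group $H$ permutes the
$t$ factors transitively, so $t$ is odd. As $\ell$ is even and $6^5>3928$, we
get $t=3$ and $\ell\le14$. Among the socles of degree $6,8,10,12,14$, only
$\PSL_2(7)$ on $8$ points and $\PSL_2(11)$ on $12$ points have a point
stabilizer of odd order.

If $T=\PSL_2(11)$ and $g\in T$ has order $11$, then $(g,g,g)$ has exactly one
fixed point. This contradicts Lemma \ref{odd}(b).

Let $T=\PSL_2(7)$, so that $n=512$ and $d(\C)=88$. Under the point stabilizer
$F=7{:}3$ the space $\F_2^8$ is the sum of two trivial modules and the two
cyclic simplex codes $U$ and $U^*$ of length $7$. These are absolutely simple,
dual to each other and not isomorphic. So $M=U^{\otimes3}$ and
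$M^*=(U^*)^{\otimes3}$ are simple modules for the odd order group $F^3$, and
each occurs once in $\F_2^{512}$. If $M\not\le\C$, then $\C$ has no
constituent isomorphic to $M$, and so $M^*\le\C^\perp=\C$. But both $M$ and
$M^*$ contain words of weight $4^3=64$, a contradiction.

\subsection{The almost simple groups.}

Let $T$ be the socle of $G$. Liebeck and Saxl \cite[Theorem 2]{LS} determined
the almost simple primitive groups with a stabilizer $H$ of odd order. By
their result one of the following holds:
\begin{itemize}
\item $T=\PSL_2(q)$ with $q\equiv3\pmod4$, acting on the projective line;
\item $T=\A_p$ for a prime $p\ge19$, and $n=(p-2)!$;
\item $T$ is sporadic and $n\ge|M_{23}:(23{:}11)|=40320$;
\item $T=\PSL_e(q)$ (and $\epsilon=1$) or $T=\PSU_e(q)$ (and $\epsilon=-1$),
where $e$ is an odd prime, $T\ne\PSU_3(3)$, and $T\cap H$ is the normalizer of
a cyclic torus, with
$$|T\cap H|=\frac{e\,(q^e-\epsilon)}{(q-\epsilon)\gcd(e,q-\epsilon)} .$$
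\end{itemize}
The first case is $2$-transitive, and in the next two $n$ is too large. In the
last case $n\ge64512$ if $e\ge5$, while $n=q^3(q^2-1)(q-\epsilon)/3$ if $e=3$.
As $8<n\le3928$, the pair $(T,n)$ is
$$(\PSL_3(3),144),\quad(\PSU_3(4),1600)\quad\text{or}\quad(\PSL_3(4),960).$$

In the first two cases $T\cap H=13{:}3$ is the normalizer of a Sylow
$13$-subgroup of $T$. An element of order $13$ then has exactly one fixed
point, against Lemma \ref{odd}(b).

In the third case $T\cap H=7{:}3$ lies in a subgroup $\PSL_3(2)$ of $T$, so
$G\ne T$. Since $G=TH$, the index $|G:T|$ is odd, and hence $G=\PGL_3(4)$.
Identify $\F_4^3$ with $\F_{64}$. We may assume that $T\cap H$ is induced by
the maps $x\mapsto\mu x^{4^i}$ with $\mu^7=1$. Then
$H=\langle z\rangle\times(T\cap H)$, where $z$ is induced by multiplication
with an element $\zeta$ of order $9$. By maximality $H=C_G(z)$, so $z$ has
$|z^G\cap H|$ fixed points.

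Every conjugate of $z$ in $H$ lies in the coset $z(T\cap H)$. This coset has
$15$ elements of order $3$, namely $z$ and those induced by
$x\mapsto\zeta\mu x^{4^i}$ with $i=1,2$. The cube of each of these $15$ linear
maps is the scalar $\zeta^3=(\zeta\mu)^{21}$. As $X^3-\zeta^3$ is irreducible
over $\F_4$, they are all conjugate. So $z$ has $15$ fixed points, and Lemma
\ref{odd}(b) is violated again. This gives the next result.

\begin{theorem}\label{nonaffine}
If the automorphism group of an extremal code of length $n\notin\mathcal L$ is
primitive and not affine, then it is $2$-transitive.
\end{theorem}

\section{The affine groups.}

The powers of $2$ between $8$ and $3928$ which are not in $\mathcal L$ are the
$2^k$ with $8\le k\le11$. For such $k$ let $E=\F_2^k$, let $H\le\GL(E)$ be
irreducible of odd order, and let $\C\le\F_2^E$ be a self-dual code invariant
under $E{:}H$. We do not assume here that $\C$ is extremal or doubly-even.

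\subsection{The point stabilizer.}

\begin{lemma}\label{H}
One of the following holds.
\begin{itemize}
\item[(a)] $H$ has an element of order $3$, $11$ or $17$ fixing no nonzero
vector.
\item[(b)] $H$ has a subgroup $A$ of order $p$, where $(k,p)$ is $(9,73)$,
$(11,23)$ or $(11,89)$.
\item[(c)] $k=9$ and $H$ has a normal subgroup $A\cong C_7^2$ or $C_7^3$. The
space $E$ is the sum of three pairwise non-isomorphic simple $A$-modules of
dimension $3$, which are permuted cyclically by a $3$-element $h\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $E$ has $t>1$ homogeneous components under some abelian
normal subgroup $A$. They are permuted transitively by $H$, so $t$ is an odd
divisor of $k$, and they have dimension greater than $1$. Thus $(k,t)=(9,3)$
or $(10,5)$, and the components are simple.

If $k=9$, then $A\le C_7^3$. As $C_7$ has only two nontrivial simple modules,
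(c) holds. If $k=10$, then $A\le C_3^5$ is a nonzero ternary code. It is
invariant under a monomial map of odd order which permutes the five
coordinates cyclically, so after sign changes it is a cyclic code. Since
$(X^5-1)/(X-1)$ is irreducible over $\F_3$, it contains $(1,1,1,1,1)$ or
$(1,1,1,1,2)$. This gives (a).

Now suppose that every abelian normal subgroup is homogeneous. Then each of
them spans a field, so it is cyclic and acts freely on $E\setminus\{0\}$. The
group $H$ is solvable by the Feit--Thompson theorem. Let $F$ be its Fitting
subgroup and $P\neq1$ a Sylow $p$-subgroup of $F$. The action of $Z(P)$ shows
that $p$ divides $2^k-1$. The simple constituents of the $P$-module
$E\otimes K$ have a common dimension, which is a power of $p$ and divides $k$.
As $\gcd(k,2^k-1)=1$ for our values of $k$, this dimension is $1$ and $P$ is
abelian.

So $F$ is abelian and spans a field $\F_{2^e}$. Since $C_H(F)=F$, the quotient
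$H/F$ is a group of automorphisms of this field, of order $s$ say. The algebra
spanned by $H$ is therefore a cyclic algebra of degree $s$ over
$\F_{2^{e/s}}$. By Wedderburn's theorem it is a full matrix algebra over that
field, and its simple module has dimension $e$ over $\F_2$. Hence $e=k$, that
is, $2$ has order $k$ modulo $|F|$. Consequently $|F|$ is divisible by $17$ if
$k=8$, by $73$ if $k=9$, by $3$ or $11$ if $k=10$, and by $23$ or $89$ if
$k=11$. This gives (a) or (b).
\end{proof}

An element as in (a) fixes exactly one coordinate of $\C$, which contradicts
Lemma \ref{odd}(b). So we are in case (b) or (c).

\subsection{The action of the translation group.}

We identify $\F_2^E$ with the group algebra $R=\F_2E$, with basis $X^e$
($e\in E$). Let $J$ be its augmentation ideal. The powers of $J$ are the
Reed--Muller codes \cite{Berman}, and $e\mapsto1+X^e$ induces an
$H$-equivariant isomorphism from the exterior algebra $\bigwedge E$ onto
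$\bigoplus_jJ^j/J^{j+1}$. For the use of $R$ in the study of self-dual
affine-invariant codes see \cite{CL}.

The code $\C$ is an ideal of $R$. For $a,b\in\C$ the coefficient of $X^e$ in
$ab$ is the inner product of $a$ and $X^eb$, so $ab=0$.

\begin{definition}
Let $W_j\le\bigwedge^jE$ be the image of $\C\cap J^j$ in $J^j/J^{j+1}$, and
let $W:=\bigoplus_jW_j$.
\end{definition}

Then $W$ is an $H$-invariant ideal of $\bigwedge E$ with $W\wedge W=0$.

\begin{proposition}\label{flat}
If $\dim W_3\le k-3$, then $\C$ contains a word of weight $2^{k-3}$.
\end{proposition}

\begin{proof}
For $0\ne Q\in\bigwedge^2E$ the map $e\mapsto Q\wedge e$ has a kernel of
dimension at most $2$, so $\dim(Q\wedge E)\ge k-2$. As $W$ is an ideal, it
follows that $W_2=0$, and then that $W_1=W_0=0$. Thus $\C\le J^3$.

Choose independent linear forms $\ell_1,\ell_2$ on $E$. The forms $\ell$ for
which $\ell_1\wedge\ell_2\wedge\ell$ annihilates $W_3$ make up a space of
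dimension at least $3$. So one of them, $\ell_3$, is independent of $\ell_1$
and $\ell_2$. The function $u=\ell_1\ell_2\ell_3\in\F_2^E$ has weight
$2^{k-3}$.

The inner product of $u$ with $X^e(1+X^{e_1})\cdots(1+X^{e_j})$ is a $j$-fold
finite difference of a cubic polynomial. It vanishes for $j\ge4$ and equals
$\det(\ell_a(e_b))$ for $j=3$. Hence $u$ is orthogonal to $J^4$ and induces
$\ell_1\wedge\ell_2\wedge\ell_3$ on $J^3/J^4$. Therefore $u\in\C^\perp=\C$.
\end{proof}

It remains to bound $\dim W_3$. Write the group $\hat A$ of $K$-valued
characters of $A$ additively. In cases (b) and (c), $E\otimes K$ has a basis
of eigenvectors $e_s$ indexed by a set $S\subset\hat A$ of $k$ distinct
characters. A \textit{triple} is a $3$-subset $I$ of $S$, and its
\textit{pair sums} are the three sums of two distinct elements of $I$. The
monomial $e_I=\bigwedge_{s\in I}e_s$ is an eigenvector whose character is the
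\textit{sum} $\sum_{s\in I}s$ of $I$. The space $\overline W:=W_3\otimes K$ is
spanned by eigenvectors of $A$.

Let $\Gamma\le\Aut(\hat A)$ be generated by multiplication with $2$ and, in
case (c), by the action of $h$. It is transitive on $S$. Multiplication with
$2$ is induced by the Frobenius map of $K$. So every $\gamma\in\Gamma$ is
induced by a semilinear bijection $\tilde\gamma$ of $E\otimes K$ which
preserves $\overline W$ and sends $Ke_s$ to $Ke_{\gamma s}$.

\begin{lemma}\label{key}
Let $\theta\in\overline W$ be an eigenvector with character $\lambda$, let
$e_I$ occur in $\theta$, and let $\gamma\in\Gamma$ satisfy
$I\cap\gamma I=\emptyset$.
\begin{itemize}
\item[(i)] The vector $\theta$ is not a multiple of $e_I$.
\item[(ii)] If $\gamma\lambda\ne\lambda$, then $\gamma$ maps some pair sum of
$I$ to a pair sum of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\theta\wedge\tilde\gamma\theta=0$. The nonzero contribution of
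$e_I\wedge e_{\gamma I}$ must cancel, so some $e_{I'}$ with
$I'\subset I\cup\gamma I$ and $I'\ne I$ occurs in $\theta$. This proves (i).

The triples $I$ and $I'$ have the same sum $\lambda$, so $|I\cap I'|\ne2$. If
$\gamma\lambda\ne\lambda$, then also $I'\ne\gamma I$. Thus $I'$ consists of
one element of $I$ and two elements of $\gamma I$. These two have the same sum
as the other two elements of $I$, which proves (ii).
\end{proof}

\subsection{The cyclic groups of order 23, 73 and 89.}

In case (b) we may identify $\hat A$ with $\F_p$ so that
$S=\Gamma=\langle2\rangle\le\F_p^*$. As $k$ is odd, $-1\notin\Gamma$ and no
pair sum is zero. Say that a pair $\{2^a,2^b\}$ has \textit{distance}
$t\in\{1,\ldots,(k-1)/2\}$ if $a-b\equiv\pm t\pmod k$. Its sum then lies in
$(1+2^t)\Gamma$. We put two distances in the same class if they give the same
coset of $\Gamma$.

\begin{center}
\begin{tabular}{|c|c|l|l|}
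\hline
$p$ & $k$ & $1+2^t \bmod p$ & classes of distances\\
\hline
73 & 9 & $3,5,9,17$ & $\{1\},\{2\},\{3\},\{4\}$\\
89 & 11 & $3,5,9,17,33$ & $\{1\},\{2,4\},\{3\},\{5\}$\\
23 & 11 & $3,5,9,17,10$ & $\{1,3\},\{2,4,5\}$\\
\hline
\end{tabular}
\end{center}

Call a triple \textit{special} if its three pair sums lie in one coset of
$\Gamma$. A triple with sum $0$ is special, as its pair sums lie in $-\Gamma$.
The three distances of any triple, with suitable signs, add up to $0$ modulo
$k$. Within one class this is possible only as $3+3+3$ for $k=9$, and as
$2+2-4$ or $2+4+5$ for $k=11$. So the special triples are the
$\Gamma$-multiples of the following:
$$\begin{array}{ll}
p=73: & \{1,8,64\}\text{ with sum }0;\\
p=89: & \{1,4,16\}\text{ with sum }21;\\
p=23: & \{1,4,16\},\ \{1,16,18\},\ \{1,4,18\}\text{ with sums }21,\ 12,\ 0.
\end{array}$$
Modulo $23$ we have $12\in\Gamma$ and $21\notin\Gamma$. In all cases,
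therefore, each $\lambda\ne0$ is the sum of at most one special triple.

Suppose that $\theta\in\overline W$ is an eigenvector with character
$\lambda\ne0$, and let $e_I$ occur in $\theta$. Every $\gamma\ne1$ moves
$\lambda$. At most six of the $k-1$ elements $\gamma\ne1$ satisfy
$I\cap\gamma I\ne\emptyset$, so Lemma \ref{key} applies to at least $k-7$
elements.

If $p=73$, two pairs with the same sum have the same distance. Then one is a
$\Gamma$-multiple of the other, and as the sum is not zero they are equal.
This contradicts Lemma \ref{key}(ii).

Let $k=11$. If $I$ is not special, then at most two elements $\gamma\ne1$ map
a pair sum of $I$ to a pair sum of $I$. As $k-7>2$, this contradicts Lemma
\ref{key}(ii). So only special triples occur in $\theta$. But then $\theta$ is
a multiple of a monomial, against Lemma \ref{key}(i).

Hence $\overline W$ lies in the span of the $e_I$ with sum $0$. This gives
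$\dim W_3\le3$ for $p=73$ and $W_3=0$ for $p=89$. For $p=23$ we use the
familiar passage to leading monomials. Order the triples lexicographically.
The nonzero elements of $\overline W$ have $\dim W_3$ different leading
triples. Any two of these meet, since two vectors with disjoint leading
triples have nonzero product. The triples with sum $0$ form one
$\Gamma$-orbit, so each of them meets at most six others. Thus
$\dim W_3\le7$. In all three cases $\dim W_3\le k-3$.

\subsection{The elementary abelian 7-groups.}

Now we are in case (c), so $k=9$. Put $\mu:=\{1,2,4\}\le\F_7^*$. Two distinct
elements of $\mu$ add up to the negative of the third. Three elements of $\mu$
add up to $0$ if and only if they are distinct.

Let $A\cong C_7^3$. For a suitable basis $\chi_1,\chi_2,\chi_3$ of $\hat A$,
the set $S$ is the union of the three blocks $\mu\chi_i$. The blocks have sum
$0$, and every other triple $I$ is determined by its sum. We claim that such
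an $I$ is disjoint from some $\gamma I$. If $I$ meets each block, take
$\gamma=2$. Otherwise $I$ has, say, two points in the first block and one in
the second. Its image under $h$ or $h^{-1}$ has two points in the third block
and one in the first, and a power of $2$ moves this last point out of $I$. By
Lemma \ref{key}(i) only the three blocks can occur in an element of
$\overline W$, so $\dim W_3\le3$.

Let $A\cong C_7^2$. Then $\Gamma$ is a $3$-subgroup of $\GL_2(7)$ with an
orbit of length $9$, so it is a Sylow $3$-subgroup. In suitable coordinates
$\Gamma$ is the diagonal group $\mu\times\mu$ and $S=\mu\times\mu$. We view
$S$ as the affine plane of order $3$ with translation group $\Gamma$. It has a
horizontal direction (second coordinate constant), a vertical direction and
two oblique directions. The sum of a horizontal pair lies in
$(-\mu)\times\mu$, and that of a vertical pair in $\mu\times(-\mu)$. The sum
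of an oblique pair is the negative of the third point on its line, and lies in
$(-\mu)\times(-\mu)$. These three sets are regular orbits of $\Gamma$.

Let $I$ be a non-collinear triple with sum $\lambda$. Its sides have three
different directions. Let $\gamma\ne1$ be a translation in the fourth
direction, so that $I\cap\gamma I=\emptyset$. By symmetry we may assume that
$\gamma$ moves the second coordinate. Then $I$ has a horizontal side, so the
second coordinate of $\lambda$ is not zero and $\gamma\lambda\ne\lambda$.

Two pair sums of $I$ lie in the same $\Gamma$-orbit only if they belong to two
oblique sides. The third points on these two sides differ by a translation in
the direction of the remaining side, which is not that of $\gamma$. So
$\gamma$ maps no pair sum of $I$ to a pair sum of $I$. By Lemma \ref{key}(ii),
$e_I$ occurs in no element of $\overline W$.

Only the twelve lines remain. The six oblique lines have sum $0$. The
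horizontal and vertical lines have the six distinct sums $(0,3u)$ and $(3u,0)$
with $u\in\mu$. Each of these has a disjoint translate, so by Lemma
\ref{key}(i) none of them occurs. Hence $\dim W_3\le6=k-3$.

Proposition \ref{flat} thus applies in every case, and we obtain the
following.

\begin{theorem}\label{affine}
Let $8\le k\le11$. If a self-dual code of length $2^k$ is invariant under a
primitive affine group with point stabilizer of odd order, then $k$ is odd and
the code contains a word of weight $2^{k-3}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\C$ be extremal of length $n$, with $G=\Aut(\C)$ primitive. Suppose that
$n\notin\mathcal L$ and $G$ is affine. Then $n=2^k$ with $8\le k\le11$, and
Theorems \ref{stab} and \ref{affine} give $d(\C)\le n/8$. This is impossible,
as $d(\C)>n/6$. In all other cases $G$ is $2$-transitive by Theorems
\ref{small} and \ref{nonaffine}. The theorem now follows from the
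classification in \cite{MW,CHK}.
\end{proof}

\begin{remark}
Primitivity cannot be weakened to transitivity in Theorem \ref{main}. The two
extremal codes of length $16$ have transitive groups, and so do the extremal
quadratic double circulant codes of length $40$, $88$ and $136$.
\end{remark}

\end{document}
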